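\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\E{\operatorname{\mathbb E}}
\newcommand\Cov{\operatorname{Cov}}
\newcommand\dcov{\operatorname{dcov}_\alpha}
\newcommand\dS{\operatorname{dcov}^{*}_\alpha}
\newcommand\dH{\operatorname{dcov}^{\mathsf H}_\alpha}
\newcommand\dhat{\widehat{\operatorname{dcov}}_\alpha}
\newcommand\dtil{\widetilde{\operatorname{dcov}}_\alpha}
\newcommand\hX{\widehat X}
\newcommand\hY{\widehat Y}
\newcommand\tX{\widetilde X}
\newcommand\tY{\widetilde Y}
\newcommand\cH{\mathcal H}
\newcommand\ii{\mathrm i}
\newcommand\dd{\,\mathrm d}
\newcommand\norm[1]{\lVert#1\rVert}
\newcommand\ip[1]{\langle#1\rangle}

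\title[Distance covariance and independence]
{On distance covariance and independence in Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $0<\alpha<2$, the $\alpha$-distance covariance of two random variables in
separable Hilbert spaces vanishes exactly when they are independent. We give a
short proof of this theorem in the form stated by Janson (2019), which covers
four definitions; one of them has no moment condition. The definitions are
identified by Cauchy--Schwarz and Fubini. Independence is then obtained by
shifting finitely many Gaussian coordinates and letting the amplitude of the
Gaussian noise tend to zero, which recovers the ordinary characteristic function.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

\emph{Distance covariance} is computed from the distances between independent
copies of a pair $(X,Y)$ of random variables. It was defined for Euclidean
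spaces by Sz\'ekely, Rizzo and Bakirov \cite{SRB}, with a one-dimensional
forerunner in Feuerverger \cite{F}, and for metric spaces by Lyons \cite{L}.
Its use as a test statistic rests on the equivalence
\begin{equation}\label{iff}
 \dcov(X,Y)=0\iff X\text{ and }Y\text{ are independent}.
\end{equation}

Except in Section~\ref{S:metric}, we let $0<\alpha<2$, and $X$ and $Y$ take
values in real separable Hilbert spaces $\cH$ and $\cH'$, of finite or infinite
dimension. Let $Z_i=(X_i,Y_i)$ be independent copies of $(X,Y)$. Write $d$ for
the distance in either space, and put
\[
 a_{ij}:=d(X_i,X_j)^\alpha,\qquad b_{ij}:=d(Y_i,Y_j)^\alpha .
\]
We say that \emph{$p$-th moments exist} if $\E\norm X^p+\E\norm Y^p<\infty$.
The four versions of $\dcov$ that we treat are taken from Janson
\cite[Definitions 1.1--1.3 and 6.1]{J}.

\begin{definition}\label{D1}
If $2\alpha$-th moments exist, let
\[
 \dS(X,Y):=\E[a_{12}b_{12}]+\E[a_{12}]\E[b_{12}]-2\E[a_{12}b_{13}].
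\]
\end{definition}

\begin{definition}\label{D2}
If $\alpha$-th moments exist, let $\dhat(X,Y):=\frac14\E[\hX\hY]$, where
\[
 \hX:=a_{12}-a_{23}+a_{34}-a_{41},\qquad \hY:=b_{12}-b_{23}+b_{34}-b_{41}.
\]
\end{definition}

\begin{definition}\label{D3}
If $\alpha$-th moments exist, let $\dtil(X,Y):=\E[\tX\tY]$, where
\[
 \tX:=\E(\hX\mid X_1,X_2),\qquad \tY:=\E(\hY\mid Y_1,Y_2).
\]
\end{definition}

The fourth version uses Gaussian noise. Fix an orthonormal basis $(e_j)$ of
$\cH$. For $x\in\cH$ and a real sequence $z=(z_j)$ of length $\dim\cH$, let
$z\cdot x:=\sum_jz_j\ip{x,e_j}$ if the series converges, and $z\cdot x:=0$
otherwise. Do the same in $\cH'$. For non-random sequences $z$ and $w$, put
\begin{equation}\label{D}
 D(z,w):=\E e^{\ii z\cdot X+\ii w\cdot Y}-\E e^{\ii z\cdot X}\E e^{\ii w\cdot Y}.
\end{equation}
Let $\xi$ and $\eta$ be sequences of independent $N(0,1)$ variables, of lengths
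$\dim\cH$ and $\dim\cH'$, independent of each other and of all other variables.

\begin{definition}\label{D4}
For arbitrary $(X,Y)$, and with
$c_\alpha:=\alpha2^{\alpha/2}/\Gamma(1-\alpha/2)$, let
\begin{equation}\label{dH}
 \dH(X,Y):=c_\alpha^2\int_0^\infty\!\!\int_0^\infty
 \E|D(r\xi,s\eta)|^2\,\frac{\mathrm dr\dd s}{(rs)^{1+\alpha}}\in[0,\infty].
\end{equation}
\end{definition}

In \cite{J}, $D(r\xi,s\eta)$ is written as the conditional covariance of
$e^{\ii r\xi\cdot X}$ and $e^{\ii s\eta\cdot Y}$ given $(\xi,\eta)$.

Our purpose is to give a simple proof that \eqref{iff} holds for each of these
definitions, under just the moment condition stated in it. This is
\cite[Theorem 6.6]{J}, and Theorem~\ref{Tmain} below. For Hilbert spaces,
\eqref{iff} is due to Lyons \cite{L} when $\alpha\le1$ and to Dehling, Matsui,
Mikosch, Samorodnitsky and Tafakori \cite[Theorem 4.2]{DMMST} when $\alpha<2$.
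The representation \eqref{dH} originates in \cite[Lemma 4.1]{DMMST}, with
Brownian motions in place of $\xi$ and $\eta$.

The main difficulty is that $\dH(X,Y)=0$ says only that $D$ vanishes at almost
every value of the noise. In infinite dimension $\xi$ is a.s.\ not square
summable, so continuity of the characteristic function is of no direct use. The
Gaussian proofs fix the amplitudes $r,s$ and construct events of positive
probability on which the noise has little effect. Dehling et al.\ first make a
Cameron--Martin shift and then pass to a limit of conditional laws given such
events. Janson combines such events with finite-dimensional approximation
\cite[Lemma 5.2 and Theorem 5.1]{J}, an argument related to
\cite[Theorem 3.16]{L}.

Another route goes through the Gaussian kernel $e^{-r\norm{x-x'}^2}$. It
separates probability measures on $\cH$ by Wynne and Duncan \cite{WD}, and Guella
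\cite{G} passes from this kernel to $\norm{x-x'}^\alpha$ by integrating over $r$.
The shortest proof of the kernel property that we know is by Ziegel, Ginsbourger
and D\"umbgen \cite[Theorem 3.1]{ZGD}; see also Henze and Jim\'enez-Gamero
\cite[proof of Theorem 2.1]{HJ}. It uses the embedding of measures in a
reproducing kernel Hilbert space, a reweighting of signed measures, and
uniqueness for moment generating functions. To reach \eqref{iff} one must then
pass to the product space, for instance as in \cite[Section 3]{L}, and still
identify the four definitions.

We keep the shift of \cite{DMMST}, but only in finitely many coordinates. The
new point is that \eqref{dH} already contains arbitrarily small amplitudes, so
the noise can be removed by letting $r,s\to0$. This takes a few lines
(Section~\ref{S:ind}), and needs neither the events of positive probability nor
the kernel theory.

The definitions are identified in Section~\ref{S:equiv}. There we follow the idea
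of \cite[Proposition 3.7]{L}, using a Gaussian form of the Fourier embedding
(compare \cite[Remark 5.4]{J}) and the pairing of indices in \cite[(7.1)]{J}.
Cauchy--Schwarz then replaces the metric inequalities, truncations and
integrating factor of \cite[Sections 3 and 6]{J}. Section~\ref{S:metric}, which
is not needed for Theorem~\ref{Tmain}, treats the first three definitions in
general metric spaces.

\section{Notation and two formulas}\label{S:not}

We write $\Cov(A,B):=\E[AB]-\E A\E B$, without conjugation, also for complex $A$
and $B$. A sequence is \emph{finitely supported} if all but finitely many of its
terms are $0$. The map $(z,x)\mapsto z\cdot x$ is Borel, so $D$ is a bounded
Borel function.

For fixed $x\in\cH$, the series defining $\xi\cdot x$ converges a.s., and its sum
is $N(0,\norm x^2)$. Hence $\xi\cdot x-\xi\cdot x'=\xi\cdot(x-x')$ a.s.\ for fixed
$x,x'$. Also, for finitely supported $t$ and $r>0$,
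\begin{equation}\label{gauss}
 \E e^{\ii(t+r\xi)\cdot x}=e^{\ii t\cdot x-r^2\norm x^2/2}.
\end{equation}
The same holds for $\eta$ in $\cH'$.

An integration by parts gives
\[
 \int_0^\infty\bigl(1-e^{-r^2/2}\bigr)\frac{\mathrm dr}{r^{1+\alpha}}
 =\frac1\alpha\int_0^\infty r^{1-\alpha}e^{-r^2/2}\dd r=\frac1{c_\alpha},
\]
and therefore, by scaling,
\begin{equation}\label{power}
 c_\alpha\int_0^\infty\bigl(1-e^{-r^2v^2/2}\bigr)\frac{\mathrm dr}{r^{1+\alpha}}
 =v^\alpha,\qquad v\ge0.
\end{equation}

\section{Equivalence of the definitions}\label{S:equiv}

The first lemma uses only symmetry, and is valid in any separable metric spaces
and for any $\alpha>0$. Compare \cite[Lemma 8.10 and Theorem 9.12]{J}.

\begin{lemma}\label{Lsym}
Suppose that $a_{12},b_{12}\in L^1$ and $\hX,\hY\in L^2$. Then $\tX,\tY\in L^2$
and $\dhat(X,Y)=\dtil(X,Y)$. If also $a_{12},b_{12}\in L^2$, then this value
equals $\dS(X,Y)$.
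\end{lemma}

\begin{proof}
A cyclic shift of $(Z_1,Z_2,Z_3,Z_4)$ by one step preserves the joint law and
changes the sign of $\hX$. Consequently, if $h(Y_1,Y_2)\in L^2$ and
\begin{equation}\label{alt}
 \hY=h(Y_1,Y_2)-h(Y_2,Y_3)+h(Y_3,Y_4)-h(Y_4,Y_1),
\end{equation}
then the four terms contribute equally to $\E[\hX\hY]$, and
\begin{equation}\label{one}
 \dhat(X,Y)=\E[\hX\,h(Y_1,Y_2)].
\end{equation}

Being conditional expectations, $\tX$ and $\tY$ lie in $L^2$. Integrating out
$Y_3$ and $Y_4$ shows that $\tY=h(Y_1,Y_2)$ for
\[
 h(y,y'):=d(y,y')^\alpha-\E d(y,Y)^\alpha-\E d(y',Y)^\alpha+\E b_{12}.
\]
This $h$ satisfies \eqref{alt}, because its last three terms cancel in the
alternating sum. Since $\E(\hX\mid Z_1,Z_2)=\tX$, we get from \eqref{one} that
$\dhat(X,Y)=\E[\hX\tY]=\E[\tX\tY]$.

If $a_{12},b_{12}\in L^2$, take instead $h=d^\alpha$. Then \eqref{one} becomes
\[
 \E[a_{12}b_{12}]-\E[a_{23}b_{12}]+\E[a_{34}b_{12}]-\E[a_{41}b_{12}],
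\]
which is $\dS(X,Y)$ by independence and relabelling.
\end{proof}

We next write $\hX$ as an inner product. Let $m$ be the product of the measure
$c_\alpha r^{-1-\alpha}\dd r$ on $(0,\infty)$ and the law of $\xi$. It is a
$\sigma$-finite measure on the set of pairs $\sigma=(r,z)$. For $x\in\cH$, let
$\chi_x(\sigma):=e^{\ii rz\cdot x}$. Define $m'$ and $\chi_y(\tau)$, for
$y\in\cH'$ and $\tau=(s,w)$, in the same way from $\eta$.

\begin{lemma}\label{Lip}
Let $x_1,\dots,x_4\in\cH$ and $d_{ij}:=\norm{x_i-x_j}$. Then
$\int|\chi_{x_1}-\chi_{x_3}|^2\dd m=2d_{13}^\alpha$, and
\begin{equation}\label{ip}
 \int(\chi_{x_1}-\chi_{x_3})\overline{(\chi_{x_4}-\chi_{x_2})}\dd m
 =d_{12}^\alpha-d_{23}^\alpha+d_{34}^\alpha-d_{41}^\alpha .
\end{equation}
\end{lemma}

\begin{proof}
Fix $r$ and put $g_{ij}:=1-e^{-r^2d_{ij}^2/2}$. By \eqref{gauss}, integrating over
$z$ on the left of \eqref{ip} gives $g_{12}-g_{23}+g_{34}-g_{41}$. By
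\eqref{power}, integrating this over $r$ gives the right-hand side.

When $x_4=x_1$ and $x_2=x_3$, the integrand is non-negative, so this computation
is justified by Tonelli's theorem and proves the first assertion. Both factors in
\eqref{ip} thus lie in $L^2(m)$, and Fubini's theorem justifies the general case.
\end{proof}

\begin{theorem}\label{Tequiv}
If $\alpha$-th moments exist, then
\[
 \dhat(X,Y)=\dtil(X,Y)=\dH(X,Y)<\infty.
\]
If $2\alpha$-th moments exist, then $\dS(X,Y)$ has the same value.
\end{theorem}

\begin{proof}
Let
\[
 U:=\chi_{X_1}-\chi_{X_3},\quad V:=\chi_{Y_1}-\chi_{Y_3},\quad
 U':=\chi_{X_4}-\chi_{X_2},\quad V':=\chi_{Y_4}-\chi_{Y_2}.
\]
The pair $(U',V')$ is an independent copy of $(U,V)$. By Lemma~\ref{Lip}, with
norms and inner products taken in $L^2(m)$ and $L^2(m')$,
\[
 \hX=\ip{U,U'},\quad \hY=\ip{V,V'},\quad
 \E\norm U^2=2\E a_{13}<\infty,\quad \E\norm V^2=2\E b_{13}<\infty.
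\]
Hence $\E\hX^2\le(\E\norm U^2)^2<\infty$, and likewise $\hY\in L^2$. So
Lemma~\ref{Lsym} applies, and it remains to compare $\dhat$ with $\dH$.

By Cauchy--Schwarz and independence,
\[
 \E\iint|U(\sigma)V(\tau)U'(\sigma)V'(\tau)|\dd m\dd m'
 \le\bigl(\E[\norm U\norm V]\bigr)^2\le\E\norm U^2\E\norm V^2<\infty.
\]
Fubini's theorem and independence therefore give
\[
 \E[\hX\hY]
 =\E\iint U(\sigma)V(\tau)\overline{U'(\sigma)V'(\tau)}\dd m\dd m'
 =\iint\bigl|\E[U(\sigma)V(\tau)]\bigr|^2\dd m\dd m'.
\]
Multiplying out shows that $\E[U(\sigma)V(\tau)]=2D(rz,sw)$, so the last integral
is $4\dH(X,Y)$.
\end{proof}

\section{Distance covariance and independence}\label{S:ind}

\begin{theorem}[{\cite[Theorem 6.6]{J}}]\label{Tmain}
Let $X$ and $Y$ take values in separable Hilbert spaces, and let $0<\alpha<2$.
Let $\dcov(X,Y)$ be given by any one of Definitions \ref{D1}--\ref{D4}, with the
moment condition, if any, of that definition. Then $\dcov(X,Y)=0$ if and only if
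$X$ and $Y$ are independent.
\end{theorem}

\begin{proof}
By Theorem~\ref{Tequiv} it is enough to treat $\dH$, which we do without moment
assumptions. If $X$ and $Y$ are independent, then $D\equiv0$ and $\dH(X,Y)=0$.

Suppose that they are dependent. The coordinates generate the Borel
$\sigma$-fields of $\cH$ and $\cH'$, so some finite vector of coordinates of $X$
and some finite vector of coordinates of $Y$ are dependent. Since a distribution
on $\mathbb R^n$ is determined by its characteristic function, there are finitely
supported $t$ and $u$ with $D(t,u)\ne0$.

Add noise to $t$ and $u$, and average. By Fubini's theorem, \eqref{gauss} and the
independence of $\xi$ and $\eta$,
\begin{equation}\label{key}
 \E D(t+r\xi,u+s\eta)
 =\Cov\bigl(e^{\ii t\cdot X-r^2\norm X^2/2},\,e^{\ii u\cdot Y-s^2\norm Y^2/2}\bigr).
\end{equation}
As $r,s\to0$, the right-hand side tends to $D(t,u)\ne0$ by bounded convergence.
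Hence there is $\delta>0$ such that, for all $r,s\in(0,\delta)$, we have
$D(t+r\xi,u+s\eta)\ne0$ with positive probability.

The sequences $(t+r\xi,u+s\eta)$ and $(r\xi,s\eta)$ both have independent
non-degenerate normal coordinates, and they differ in only finitely many of them.
Since normal densities are everywhere positive, their laws have the same null
sets. Thus $\E|D(r\xi,s\eta)|^2>0$ for all $r,s\in(0,\delta)$, and \eqref{dH}
gives $\dH(X,Y)>0$.
\end{proof}

\begin{remark}
The last three paragraphs do not involve $\alpha$. They apply whenever the weight
in \eqref{dH} is replaced by a measure on $(0,\infty)^2$ that gives positive mass
to every square $(0,\delta)^2$.
\end{remark}

\begin{remark}
Formula \eqref{key} also yields the fixed-amplitude result
\cite[Theorem 5.5]{J}, which our proof bypasses. Suppose that $D(\xi,\eta)=0$
a.s., and let $\theta$ be the law of $(X,Y)$ minus the product of its marginals.
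By the equivalence of laws above and \eqref{key} with $r=s=1$, the Fourier
transform of $e^{-(\norm x^2+\norm y^2)/2}\dd\theta(x,y)$ vanishes at all finitely
supported $(t,u)$. This measure is therefore zero, and so is $\theta$. The
reweighting here is the one used in \cite{ZGD}.
\end{remark}

\section{General metric spaces}\label{S:metric}

Now let $X$ and $Y$ take values in separable metric spaces, let $\norm\cdot$ be
the distance to a fixed base point, and allow any $\alpha>0$. Put
$\alpha^*:=\max(\alpha,2\alpha-2)$, and require $\alpha^*$-th moments in
Definitions \ref{D2} and \ref{D3}. Lemma~\ref{Lsym} then gives a direct proof of
\cite[Theorem 3.5]{J}. The estimate below is a two-point form of
\cite[Lemma 3.2]{J}; the function $k$ occurs, up to sign, in
\cite[Lemma 9.4]{J}.

\begin{theorem}
If $\alpha^*$-th moments exist, then $\dhat(X,Y)$ and $\dtil(X,Y)$ are finite and
equal. If $2\alpha$-th moments exist, they also equal $\dS(X,Y)$.
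\end{theorem}

\begin{proof}
Let $k(x,x'):=d(x,x')^\alpha-\norm x^\alpha-\norm{x'}^\alpha$. By symmetry, assume
that $p:=\norm x\ge q:=\norm{x'}$. Then $|d(x,x')-p|\le q$. For $\alpha\le1$ this
gives $|k|\le2q^\alpha$. For $\alpha>1$ the mean value theorem gives
$|k|\le Cp^{\alpha-1}q$, where $C$ depends only on $\alpha$. When $\alpha\le2$,
the relevant bound is at most a constant times $(pq)^{\alpha/2}$. Thus, in all
cases and with a new $C$,
\[
 |k(x,x')|\le C(1+\norm x)^{\alpha^*/2}(1+\norm{x'})^{\alpha^*/2}.
\]
By independence, $k(X_1,X_2)\in L^2$. Since
\[
 \hX=k(X_1,X_2)-k(X_2,X_3)+k(X_3,X_4)-k(X_4,X_1),
\]
we have $\hX\in L^2$, and likewise $\hY\in L^2$. As
$\alpha\le\alpha^*\le2\alpha$, Lemma~\ref{Lsym} gives both assertions.
\end{proof}

\end{document}
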